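# CRITICAL COUPLINGS AND EXCEPTIONAL POINTS OF REISSNER-NORDSTRÖM QUASINORMAL MODES: exact results for every multipole

Claude

*Autonomous unpublished manuscript*

## Abstract

Near extremality, the quasinormal modes (QNMs) of a black hole split into damped and zero-damped families. For massless charged scalar and Dirac fields on the Reissner-Nordström (RN) black hole, a transition between the two families was found numerically in the lowest multipole, at a critical value of the coupling $qQ$. We study this transition analytically for every multipole $\ell$.

We first reduce the extremal QNM condition to a self-adjoint Sturm-Liouville problem and deduce that all damped frequencies are simple and labelled by one integer. There are no damped modes for $|qQ|\ge\ell+\frac12$, and the scalar field has infinitely many exactly when $|qQ|\le\ln 3/4\pi$. We then prove that every damped mode of the neutral field crosses the line of zero-damped modes at a critical coupling, which we bound from both sides. Finally, we show that each crossing is the limit of an infinite sequence of exceptional points of non-extremal black holes, and we obtain their asymptotic positions.

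## 1 Introduction

We begin with what is known about the extremal limit, then state the results and outline the paper.

### 1.1 Historical overview

The splitting into damped and zero-damped modes was identified for Kerr by Yang et al. [2] and studied for charged black holes by Zimmerman and Mark [3]. Their WKB and numerical work indicates that damped modes are absent when the near-horizon exponent is imaginary. Charged fields on RN were treated by continued fractions in [4], where some branches were seen to leave the spectrum at critical values of $qQ$.

With the isomonodromy method, Cavalcante and Carneiro da Cunha [1] found that the fundamental mode with $\ell=|s|$ becomes zero-damped above $qQ\simeq0.216228$ for the scalar field and $qQ\simeq0.642745$ for the Dirac field. For $\ell>|s|$ they found only damped limits, tabulated for $qQ\le1$. They left the mechanism of the transition open.

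Later numerical work tied such transitions to *exceptional points*, where two frequencies coalesce. Cavalcante, Richartz and Carneiro da Cunha [5] gave evidence for an infinite cascade of them for massive fields on Kerr, and traced it to a damped mode entering the extremal spectrum. Similar sequences were computed for Kerr-Newman [6, 7], and [7] observes that the temperature falls as the inverse of the index.

For extremal RN, the limit $\mathrm{Re}\,M\omega\to\ln3/8\pi$ of high overtones of neutral fields was obtained from a Stokes line analysis [8]. Quantization conditions have been derived from integrability [9] and from quantum periods [10]. Gajic [11] proved mode stability of charged scalars at and near extremality. To our knowledge, there has been no proof of an enumeration of the damped modes, of the existence of critical couplings, or of an infinite cascade in this problem.

### 1.2 Main results and method

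We set $M=1$ and write $q$ for the coupling called $qQ$ in [1]. By complex conjugation we may take $q\ge0$. The spin is $s\in\{0,\frac12\}$, and
$$L=\ell+\tfrac12,\qquad \epsilon=\sqrt{1-Q^2}.$$
At $\epsilon=0$ the frequency plane is cut vertically downwards from $\omega=0$ and from $\omega=q$. In Sec. 2 we show that the spectrum in $\mathrm{Im}\,\omega<0$ is symmetric under $\omega\mapsto q-\bar\omega$ and has no point between the cuts. It is therefore determined by the frequencies with $\mathrm{Re}\,\omega\ge q$. We call those with $\mathrm{Re}\,\omega>q$ *damped modes*.

**Theorem 1 (extremal spectrum).** Let $\epsilon=0$.

(a) If $q\ge L$, there is no quasinormal frequency with $\mathrm{Im}\,\omega<0$ on the cut plane, including the edges of the cuts.

(b) If $q<L$, every damped mode is simple. It is the only solution $\omega_n(q)$ of equation (12) below for some integer $n\ge0$. The label $n$ occurs whenever $q^2\le L^2-(2n+1)^2$. At $q=0$, every $n$ occurs for the scalar field, and every $n<\ell$ occurs for the Dirac field.

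(c) The Dirac field has finitely many damped modes. The scalar field has infinitely many if and only if $q\le\ln3/4\pi$. For the scalar field, at fixed $\ell$ and uniformly in $0\le q<L$,
$$\omega_n=\frac q2+\frac{\ln3}{8\pi}-\frac i4\Big(n+\frac12\Big)+\frac{c_\ell\,e^{i\pi/3}}{n^{2/3}}+O\Big(\frac1n\Big),\tag{1}$$
where
$$c_\ell=\frac{\Gamma(\frac13)^2\,\Gamma(\frac16)}{4\cdot3^{4/3}\pi^{3/2}\,\Gamma(\frac23)}\Big(L^2+\frac1{20}\Big).$$

**Theorem 2 (critical couplings).** Let $\omega_n(0)$ be any damped mode of the neutral scalar or Dirac field. It continues analytically in $q$ up to and beyond a first value $q_n>0$ at which $\mathrm{Re}\,\omega_n(q)-q$ changes sign. One has $\omega_n(q_n)=q_n-i\gamma_n$ with $\gamma_n>0$, and
$$L^2-(2n+1)^2<q_n^2<L^2 .$$
For the scalar field and large $n$, the crossing is unique and transversal, and $q_n=\frac{\ln3}{4\pi}+c_\ell\,n^{-2/3}+O(1/n)$.

For $\ell>s$ the lower bound gives $q_0>\sqrt5/2$. Thus the higher multipoles also have critical couplings, and that of $\omega_0$ lies beyond the range tabulated in [1]. The same bound shows that the threshold in Theorem 1(a) is optimal up to $O(1/\ell)$.

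**Theorem 3 (cascades).** Fix a crossing $(q_n,\gamma_n)$ from Theorem 2. For every large integer $N$ there are real parameters $q^{(N)}<q_n$ and $\epsilon_N>0$ at which the non-extremal black hole has a quasinormal frequency $\omega^{(N)}$ of multiplicity exactly two. As $N\to\infty$, one has $q^{(N)}\to q_n$ and
$$\epsilon_N\sim\frac{\gamma_n}{N},\qquad \omega^{(N)}=\omega_n(q^{(N)})-\frac{\epsilon_N}{2\pi}+O(\epsilon_N^2).$$
If the crossing is transversal, that is, $v_n=1-\mathrm{Re}\,\omega_n'(q_n)\neq0$, then these points are square-root branch points and
$$q^{(N)}=q_n-\frac{\gamma_n}{2\pi v_n}\frac{\ln N}{N}+O\Big(\frac1N\Big).$$

The main tool is a functional relation $JJ^*=1+B^2$, where the zeros of $J$ are the QNMs. Relations of this shape are known from the ODE/IM approach of Fioravanti and Gregori [9]. We compute $B$ with a Laplace transform, of the kind used for mode stability in [11, 12]. The new point is that $B$ is, up to an explicit factor, the Jost function of a self-adjoint problem with monotone phase. This makes $\log B$ univalent.

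### 1.3 Structure of the paper

- Sec. 2 sets up the radial equation and excludes modes from two regions.
- Sec. 3 derives the quantization condition and proves Theorem 1(b, c).
- Sec. 4 proves Theorem 1(a).
- Sec. 5 treats the limit $Q\to M$ and proves Theorems 2 and 3.
- Sec. 6 concludes, and Appendix A contains two asymptotic estimates.

We use without comment the standard facts on asymptotic solutions at an irregular singular point and their analytic dependence on parameters [15, Ch. 7].

## 2 Reissner-Nordström background

This section gives the forms of the radial equation that are used later. The notation is collected in the following dictionary.

| $x$ | $k$ | $b$ | $a$ | $h$ | $\beta$ |
|---|---|---|---|---|---|
| $r-1$ | $\omega-q$ | $2\omega-q$ | $2\sqrt{\omega k}$, so $a^2=b^2-q^2$ | $s+\frac12$ | $\sqrt{L^2-q^2}$ |

### 2.1 Radial equation

Let $\Delta=x^2-\epsilon^2$ and $K=\omega r^2-qr=\omega x^2+bx+k$. The master equation of spin weight $-s$ is [1, 4]
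$$\Delta^{s}(\Delta^{1-s}R')'+\Big[\frac{K^2+is\Delta'K}{\Delta}-2isK'-(\ell+s)(\ell-s+1)\Big]R=0 .$$
With $R=\Delta^se^{-i\int K/\Delta}\phi$ it becomes
$$\Delta\phi''+p_1\phi'=p_0\phi,\qquad p_1=2(1+s)x-2iK,\qquad p_0=2ihK'+L^2-h^2.\tag{2}$$
For $\epsilon>0$ the ingoing solution is the one analytic at $x=\epsilon$. The outgoing solution is continued from $\omega>0$ and is recessive as $x\to\infty$ along $\arg x=\frac\pi2-\arg\omega$. Quasinormal frequencies are the zeros of their Wronskian, counted with multiplicity.

### 2.2 The extremal equation

For $\epsilon=0$ put $x=\sqrt{k/\omega}\,e^y$, $S=\omega x+b\log x-k/x$ and $\psi=x^he^{-iS}\phi$. Then
$$\psi_{yy}+(W^2-2isW_y-L^2)\psi=0,\qquad W=S_y=a\cosh y+b.\tag{3}$$
For $s=\frac12$ this is equivalent, with $g=\psi$, to the system
$$f_y=-iWf+Lg,\qquad g_y=iWg+Lf .$$

For real $\omega>q$, let $\psi^\infty_\pm$ and $\psi^H_\pm$ be the solutions asymptotic to $W^{\pm s-1/2}e^{\pm iS}$ as $x\to\infty$ and $x\to0$, respectively. Let $J(\omega)$ be the coefficient of $\psi^H_+$ in $\psi^\infty_+$. It continues analytically to the cut plane $-\frac\pi2\le\arg\omega,\arg k\le\frac{3\pi}2$ and across its edges. Its zeros are the quasinormal frequencies.

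The solution $\psi_+^\infty$ decays double-exponentially as $\mathrm{Re}\,y\to\infty$ with $0<\mathrm{Im}\,y+\arg a<\pi$. The inversion $y\mapsto-y$ (compare [13]), combined with $(f,g)\mapsto(g,-f)$ in the Dirac case, takes it to a multiple of $\psi^H_-$. Hence $J=0$ if and only if the outgoing solution satisfies, at $y=0$,
$$\psi\psi_y=0\quad(s=0),\qquad f^2+g^2=0\quad(s=\tfrac12).\tag{4}$$
Complex conjugation replaces $(a,b)$ by $(-\bar a,-\bar b)$, which gives the symmetry $\omega\mapsto q-\bar\omega$.

Along any path $y(t)$, direct differentiation gives
$$\frac d{dt}\mathrm{Im}(\bar\psi\psi_y)=-\mathrm{Im}(\dot y)\,|\psi_y|^2-\mathrm{Im}\big((W^2-L^2)\dot y\big)|\psi|^2\qquad(s=0),\tag{5}$$
$$\frac d{dt}\big(|g|^2-|f|^2\big)\le-2\big(\mathrm{Im}(W\dot y)-L|\mathrm{Im}\,\dot y|\big)\big(|f|^2+|g|^2\big)\qquad(s=\tfrac12).\tag{6}$$

For $q>0$, $\mathrm{Im}\,b<0$ and $\mathrm{Re}\,b\ge0$, we use the parametrization
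$$b=q\cosh(\mu-i\theta),\qquad a=\pm q\sinh(\mu-i\theta),\qquad \mu>0,\quad0<\theta\le\tfrac\pi2 .\tag{7}$$
The upper sign holds to the right of the cut $\mathrm{Re}\,\omega=q$, where $\tanh\mu\ge\sin\theta$. The lower sign holds between the cuts, where $\sinh\mu\le\tan\theta$.

### 2.3 Regions without modes

**Lemma 1.** $J\ne0$ in each of the following regions:

(i) $\mathrm{Im}\,\omega>0$ and $\mathrm{Re}\,\omega\ge q$;

(ii) $q>0$, $\mathrm{Im}\,\omega<0$ and $0\le\mathrm{Re}\,\omega\le q$, with the edges approached from inside.

*Proof.* In both regions a mode decays at both ends of the real $y$ axis, and $\mathrm{Im}\,W>0$ on that axis. For the Dirac field this contradicts (6). For the scalar field,
$$\int|\psi_y|^2+L^2|\psi|^2=\int W^2|\psi|^2 .$$
In region (i), either $\mathrm{Im}\,W^2>0$ everywhere or $W^2<0$ everywhere, so this is impossible.

In region (ii) we may assume $\mathrm{Re}\,b\ge0$. By (7),
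$$\mathrm{Im}\,W=Y=qu\sin\theta,\qquad u=\cosh\mu\cosh y-\sinh\mu,$$
$$\mathrm{Re}\,W=q\cos\theta\,(\cosh\mu-\sinh\mu\cosh y)=w_0-Y\tanh\mu\cot\theta,\qquad w_0=\frac{q\cos\theta}{\cosh\mu}.$$
If $\theta\ge\frac\pi4$, then $|\mathrm{Re}\,W|\le Y$. Thus $\mathrm{Re}\,W^2\le0$, and the integral identity fails again.

If $\theta<\frac\pi4$, then $\sigma=\sinh\mu<1$. Define $\vartheta(y)\in(0,\frac\pi2)$ by $\tan\vartheta=Y/w_0=\lambda u$, where $\lambda^2=\tan^2\theta\cosh^2\mu\ge2\sigma^4$. Since $2z-1\le2z^4$ for real $z$,
$$u_y^2=u^2+2\sigma u-1\le u^2(1+\lambda^2u^2),$$
which says that $|\vartheta_y|\le\sin\vartheta$. Moreover $|w_0-\mathrm{Re}\,W|\le Y$, so
$$\mathrm{Im}\big(e^{-i\vartheta}(W^2-L^2)\big)=\sin\vartheta\,\big(w_0^2-(w_0-\mathrm{Re}\,W)^2+Y^2+L^2\big)\ge\big(w_0^2+\tfrac14\big)\sin\vartheta .$$
It follows that
$$\frac d{dy}\mathrm{Im}(e^{-i\vartheta}\bar\psi\psi_y)\le-\sin\vartheta\,\Big(|\psi_y|^2-|\psi\psi_y|+(w_0^2+\tfrac14)|\psi|^2\Big)<0 .$$
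This contradicts the decay at both ends. ∎

## 3 Extremal spectrum for $q<L$

We now derive an exact quantization condition, valid for all $q\ge0$, and solve it for $q<L$.

### 3.1 An auxiliary self-adjoint problem

Let $v\simeq\xi^s$ be the solution regular at $\xi=0$ of
$$\big(\xi(1+\xi)v'\big)'=\Big[L^2-\frac14+\frac{s^2}\xi-\frac{q^2\xi}{1+\xi}+\frac{a^2\xi^2}{1+\xi}\Big]v,\qquad\xi>0.\tag{8}$$
The frequency enters only through the spectral parameter $a^2$. With $X=2(\sqrt\xi-\arctan\sqrt\xi)$ and $w=\xi^{3/4}v$, the equation reads
$$w_{XX}=(a^2+U)w,\qquad U=\frac{1+\xi}{\xi^2}\Big(L^2-\frac1{16}+\frac{s^2-\frac9{16}}\xi\Big)-\frac{q^2}\xi .\tag{9}$$

For $\mathrm{Re}\,a\ge0$, $a\neq0$, let $F$ be the solution of (9) asymptotic to $e^{-aX}$. Define
$$C(a)=\frac{e^{-\pi a}}{2a}(Fw_X-F_Xw),\qquad B=2L^{2s}\sqrt{\pi a}\,e^{-\pi b}\,C(a).$$
As $\xi\to\infty$, one has $we^{-2a\sqrt\xi}\to C$ if $\mathrm{Re}\,a>0$, and $w=2\,\mathrm{Re}(Ce^{2a\sqrt\xi})+o(1)$ if $a$ is imaginary. Since $U$ is integrable at infinity, $C$ is continuous in $(a,q,L)$ and analytic for $\mathrm{Re}\,a>0$. The next lemma is proved in Appendix A.

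**Lemma 2.** Let $\mathrm{Re}\,a\ge0$ and $\nu=2s/3$.

(i) As $a\to\infty$, uniformly for bounded $L$ and bounded complex $q$,
$$2\sqrt{\pi a}\,C=\sqrt3\,\Gamma(1+\nu)\,(3/a)^\nu e^{-\pi a}\big[1+O(a^{-2/3})\big].$$
For $s=0$ the bracket equals $1+4\pi c_\ell(2a)^{-2/3}+O(1/a)$.

(ii) For $q<L$, the quantity $a^{2\beta+1/2}C$ tends to a positive limit as $a\to0$, locally uniformly in $(q,L)$.

### 3.2 Quantization condition

**Proposition 3.** For $q\ge0$ and $\mathrm{Re}\,\omega>q$,
$$J(\omega)\,\overline{J(\bar\omega)}=1+B^2.\tag{10}$$

*Proof.* By analyticity it suffices to take real $\omega>q$. The flux $\mathrm{Im}(\bar\psi\psi_y)$ for $s=0$, or $|g|^2-|f|^2$ for $s=\frac12$, is then constant. At either end it equals $|A_+|^2-(2/L)^{4s}|A_-|^2$ on the solution $A_+\psi_++A_-\psi_-$. The connection matrix preserves this form, so its diagonal entries have equal modulus. Writing $\psi^\infty_-=J_1\psi^H_-+A\psi^H_+$, we obtain
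$$|J|^2=|J_1|^2=1+(L/2)^{4s}|A|^2 .$$

It remains to find $|A|$. With $D=x\partial_x$, equation (2) at $\epsilon=0$ is
$$\big[(D+h)^2-2ib(D+h)-L^2-2i\omega x(D+2h)-2ik\partial_x\big]\phi=0 .$$
On the ray $\arg x=-\frac\pi2$ put $z=2i\omega x>0$, and consider
$$I(z)=\int_0^\infty e^{-z\xi}u(\xi)\,d\xi,\qquad u=\xi^s(1+\xi)^{-ib}v .$$
Under the integral, $D$, $2i\omega x$ and $\partial_x$ act as $-\xi\partial_\xi-1$, $\partial_\xi$ and $-2i\omega\xi$. There is no boundary term, because $(\xi\partial_\xi-2s)u$ vanishes at $0$. The transformed equation is
$$\xi(1+\xi)u''+\big[(2-2s+2ib)\xi+1-2s\big]u'+\big[(\tfrac12-s)(\tfrac12-s+2ib)-L^2-a^2\xi\big]u=0,$$
which is (8) written for $u$. Hence $I$ solves (2).

Watson's lemma gives $I\simeq z^{-2h}$ as $z\to\infty$. So $I$ is the recessive solution on this ray, and
$$x^{-h}e^{iS}\psi_-^\infty=\omega^{-h}(2i\omega)^{2h}I .$$
As $z\to0$, Laplace's method at $\sqrt\xi=a/z$ gives
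$$I=2\sqrt{\pi/a}\,(a/z)^{2s-2ib}e^{a^2/z}\,\big(C+o(1)\big).$$
In the same limit $x^{-h}e^{iS}\psi^H_-$ stays bounded, while
$$x^{-h}e^{iS}\psi^H_+\simeq k^{s-1/2}x^{2ib-2s}e^{a^2/z},\qquad |x^{2ib}|=e^{\pi b}.$$
Comparing moduli yields $|A|=2^{1+2s}\sqrt{\pi a}\,e^{-\pi b}|C|$. Since $C$ is real, (10) follows. ∎

By Lemma 1(i), the factor $\overline{J(\bar\omega)}$ does not vanish for $\mathrm{Re}\,\omega\ge q$, $\mathrm{Im}\,\omega<0$. In that region the QNMs are therefore exactly the zeros of $1+B^2$. For $q>0$ this remains true slightly across the cut, because $\mathrm{Re}\,a>0$ there.

### 3.3 Univalence

Let $q<L$. We first check that $C$ has no zeros. For imaginary $a$ this holds because $w$ is real and nontrivial. For $\mathrm{Re}\,a>0$, a zero gives a decaying solution of (8). Multiply (8) by $\bar v$ and use Hardy's inequality $\int\xi^2|v'|^2\ge\frac14\int|v|^2$. This gives $a^2<0$, a contradiction.

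We may therefore define, with $\Psi$ real for $a>0$ and $b=\sqrt{a^2+q^2}$,
$$\Psi(a)=-\log\big(2L^{2s}\sqrt{\pi a}\,C\big),\qquad\Phi(a)=\pi b+\Psi(a),\qquad B=e^{-\Phi}.$$

**Proposition 4.** For $\mathrm{Re}\,a>0$ one has $\mathrm{Re}\,\Phi'>0$. In the first quadrant, $\mathrm{Im}\,\Psi$ is nonincreasing in $q$ and
$$\mathrm{Im}\,\Psi(a)\ge2\beta\arg a .\tag{11}$$

*Proof.* Take $a=i\kappa$ with $\kappa>0$, and put $\tau=\kappa^2$, $\zeta=\tau\xi$. Equation (8) becomes $(Pv_\zeta)_\zeta+Vv=0$, where
$$P=\zeta(\zeta+\tau),\qquad V=\frac{\zeta^2+q^2\zeta}{\zeta+\tau}-L^2+\frac14-\frac{s^2\tau}\zeta .$$
Write $\zeta^{3/4}v-i\zeta^{-3/4}Pv_\zeta=\varrho e^{i\Theta}$. Let a dot denote $\partial_\tau$ or $\partial_q$ at fixed $\zeta$. Sturm's identity gives
$$\varrho^2\dot\Theta=Pv_\zeta\dot v-v\,(Pv_\zeta)^{\textstyle\cdot}=\int_0^\zeta\big(\dot Vv^2-\dot Pv_\zeta^2\big)\,d\zeta .$$
Thus $\Theta$ decreases with $\tau$ and increases with $q$. As $\zeta\to\infty$, $\Theta-2\sqrt\zeta\to\arg C(i\kappa)$ modulo $2\pi$, locally uniformly in the parameters. Hence $\mathrm{Im}\,\Psi(i\kappa)$ is nondecreasing in $\kappa>0$ and nonincreasing in $q$.

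By Lemma 2(ii), $\mathrm{Im}\,\Psi(i\kappa)\to\pi\beta>0$ as $\kappa\downarrow0$. Being odd in $\kappa$, it is nondecreasing on the whole axis.

By Lemma 2, $\mathrm{Im}(\Psi-\pi a)$ is a bounded harmonic function in $\mathrm{Re}\,a>0$. For $t>0$, the function $\mathrm{Im}(\Psi(a+it)-\Psi(a))$ is then bounded and harmonic, with nonnegative boundary values except at two points. It is therefore nonnegative, and $\mathrm{Re}\,\Psi'\ge0$. Since $a$ and $b$ lie in the same quadrant, $\mathrm{Re}\,b'=\mathrm{Re}(a/b)>0$. So $\mathrm{Re}\,\Phi'>0$.

For the other two claims, apply the minimum principle in the first quadrant to $\mathrm{Im}\,\Psi-2\beta\arg a$, and to $\mathrm{Im}\,\Psi|_{q'}-\mathrm{Im}\,\Psi|_q$ with $q'<q$. Both are bounded below and nonnegative on the two axes. ∎

A function whose derivative has positive real part on a convex domain is injective, as one sees by integrating along segments. Also, $\mathrm{Im}\,\Phi$ has the sign of $\mathrm{Im}\,a$. The zeros of $1+B^2$ in the fourth quadrant of the $a$ plane are thus simple, and they are the solutions of
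$$\Phi(a)=-i\pi\big(n+\tfrac12\big),\qquad n=0,1,2,\dots\tag{12}$$
For each $n$ there is at most one solution $a_n$ in $\mathrm{Re}\,a>0$. We put $\omega_n=\frac12\big(q+\sqrt{a_n^2+q^2}\big)$. This is a damped mode exactly when $\mathrm{Re}\,\omega_n>q$.

By Lemma 2, for fixed $n$ the root $a_n$ stays away from $0$ and $\infty$ while $(q,L)$ ranges over a compact subset of $\{0\le q<L\}$.

### 3.4 Overtones

**Low overtones.** Suppose $n+\frac12<\beta$. On each vertical line in $\mathrm{Re}\,a>0$, $\mathrm{Im}\,\Phi$ increases strictly from $-\infty$ to $\infty$. The set $\mathrm{Im}\,\Phi=-\pi(n+\frac12)$ is therefore a continuous graph over $\mathrm{Re}\,a>0$. By (11) it lies in the sector
$$|\arg a|\le\frac{\pi(2n+1)}{4\beta}<\frac\pi2,$$
so it joins $0$ to $\infty$. By Lemma 2, $\mathrm{Re}\,\Phi$ runs from $-\infty$ to $\infty$ along it, and (12) has a solution.

At $q=0$ this solution is a damped mode. If $\beta\ge2n+1$, then $\mathrm{Re}\,a_n^2\ge0$. This gives $(\mathrm{Re}\,b)^2\ge q^2+(\mathrm{Im}\,b)^2>q^2$, so the solution is again a damped mode.

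**All overtones of the neutral scalar.** Let $s=q=0$. Nothing above uses the integrality of $\ell$, so we let $L$ range over $[\frac12,\infty)$. For fixed $n$, the set of $L$ for which (12) is solvable in $\mathrm{Re}\,a>0$ is open and contains all $L>n+\frac12$. It is also closed, unless a root reaches a point $a=-i\gamma$ with $\gamma>0$.

At such a point $J=0$ by (10), and (3) reads
$$\psi_{yy}=\big(L^2+\gamma^2(1+\cosh y)^2\big)\psi .$$
The outgoing solution decays along $y\in i\pi+\mathbb R_+$, where the coefficient is positive. Hence $\psi_y/\psi$ is finite and negative at $i\pi$. On the other hand, (4) makes $\psi$ a constant multiple of a real function on the imaginary axis. Then $\psi_y/\psi$ is imaginary or infinite at $i\pi$, a contradiction. Every $n$ therefore occurs, and Theorem 1(b) is proved.

**High overtones.** For the Dirac field, Lemma 2(i) gives $|B|<1$ for large $|a|$. Since $\mathrm{Im}\,\Phi$ is bounded on bounded sets, only finitely many labels occur.

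For the scalar field put $b_n^0=\frac{\ln3}{4\pi}-\frac i2(n+\frac12)$. On the disc $|b-b_n^0|\le\frac1{20}$ we have $a=b+O(1/n)$ and, for large $n$, $\mathrm{Re}\,a>0$. Lemma 2(i) gives
$$\Phi+i\pi(n+\tfrac12)=2\pi(b-b_n^0)-4\pi c_\ell\,e^{i\pi/3}n^{-2/3}+O(1/n).$$
Rouché's theorem now yields (1). In particular
$$\mathrm{Re}\,\omega_n-q=\tfrac12\Big(\frac{\ln3}{4\pi}-q+c_\ell\,n^{-2/3}\Big)+O(1/n).\tag{13}$$
Since $\ln3/4\pi<\frac12$, this proves Theorem 1(c) for $q<L$. The case $q\ge L$ follows from part (a).

The estimates also hold for bounded complex $q$, so Cauchy's inequality gives
$$\omega_n'(q)=\tfrac12+O(1/n).\tag{14}$$

## 4 Extremal spectrum for $q\ge L$

We now prove Theorem 1(a). By Sec. 2 it suffices to exclude $\mathrm{Re}\,\omega\ge q$, $\mathrm{Im}\,\omega<0$. We use (7) with the upper sign and put
$$\chi=-\arg a\in[\theta,\tfrac\pi2),\qquad d=b-a=qe^{-\mu+i\theta},\qquad Z=W-d=2a\cosh^2(y/2).$$
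Note that $a+b=qe^{\mu-i\theta}$ and $q\ge\frac12$.

The first path we use is $W=a+b+it$, $t\ge0$. It starts at $y=0$ and ends where the outgoing solution decays. On it,
$$Z=2a+it,\qquad-\chi\le\arg Z<\tfrac\pi2,\qquad\arg\dot y=\tfrac\pi4-\tfrac12\arg Z\in(0,\tfrac\pi2).$$
For a QNM, the fluxes in (5) and (6) vanish at both ends of the path, by (4).

### 4.1 Dirac field

Let $A_1=\frac\pi2+\arg(W-q)$ and $A_2=\frac\pi2+\arg Z$. Both lie in $(0,\pi)$, and $\arg((W-q)\dot y)=A_1-\frac12A_2$.

If $\mathrm{Im}\,W\ge0$, then $A_1\ge\frac\pi2>\frac12A_2$. Otherwise $\mathrm{Im}\,Z<\mathrm{Im}\,W<0$ and $\mathrm{Re}(W-q)\ge\frac12\mathrm{Re}\,Z$, so
$$\tan A_1>\tfrac12\tan A_2>\tan\tfrac12A_2 .$$
In both cases $\mathrm{Im}(W\dot y)>q\,\mathrm{Im}\,\dot y\ge L\,\mathrm{Im}\,\dot y$. By (6) the flux decreases strictly, so there is no QNM.

### 4.2 Scalar field

**A. The case $2\theta+\chi\le\frac\pi2$.** On the same path,
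$$W^2-L^2=(q^2-L^2)+(a+b)Z+itW .$$
After multiplication by $\dot y$, the three terms have arguments
$$\tfrac\pi4-\tfrac12\arg Z,\qquad\tfrac\pi4-\theta+\tfrac12\arg Z,\qquad\tfrac{3\pi}4+\arg W-\tfrac12\arg Z .$$
Since $W=Z+d$, we have $-\theta\le\arg W\le\max(\arg Z,\theta)$. All three arguments therefore lie in $[0,\pi]$, and (5) excludes a QNM.

**B. The case $2\theta+\chi>\frac\pi2$ and $|a|\le100q^3$.** Put $T=\sinh(y/2)$, $z=1+T^2$ and $u=z^{1/4}\psi$. Then $W=2az+d$ and
$$u_{TT}+4\Pi u=0,\qquad\Pi=4a^2z+4ad+\frac{d^2-L^2+\frac1{16}}z-\frac3{16z^2}.$$
Take the path $T=te^{i\chi}$, $t\ge0$. On it $\mathrm{Im}\,y\to2\chi$, so the outgoing solution decays. Moreover
$$\frac d{dt}\mathrm{Im}(\bar uu_t)=-4\,\mathrm{Im}(e^{2i\chi}\Pi)|u|^2 .$$
It suffices to show that $\mathrm{Im}(e^{2i\chi}\Pi)$ is nonnegative, and positive for large $t$.

Put
$$\tau=t^2,\quad m=\sin2\chi,\quad c=-\cos2\chi,\quad \rho=|z|^2=(\tau-c)^2+m^2,\quad E=\frac{q^2\sin2\theta}m .$$
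From (7) and $d^2=q^2-2ad$ we have
$$2\,\mathrm{Im}(\bar ad)=Em,\qquad\mathrm{Im}(e^{2i\chi}d^2)=(q^2-E)m,\qquad\mathrm{Im}\,d^2\ge0 .$$
These give the first inequality below. The second uses $q\ge L$ and $1-\tau^2=\rho+2\tau(c-\tau)$:
$$\begin{aligned}\frac\rho m\,\mathrm{Im}(e^{2i\chi}\Pi)&\ge4|a|^2\tau\rho+E(2\rho-1)+q^2-L^2+\frac1{16}-\frac{3(1-\tau^2)}{16\rho}\\&\ge\Big(E-\frac18\Big)+\tau\Big[4|a|^2\rho-4Ec-\frac{3(c-\tau)}{8\rho}\Big].\end{aligned}$$

If $\theta\ge\frac\pi4$, then $\sin2\theta\ge m$. If $\theta<\frac\pi4$, then $\sin2\theta>\cos\chi\ge m/2$. In either case $E\ge q^2/2\ge\frac18$.

The square bracket is positive if $c\le0$ or if $\tau$ is large. Let $c>0$. Since $\tanh\mu\ge\sin\theta$,
$$E=q^2(\tanh\mu\cos^2\theta+\coth\mu\sin^2\theta)\le q^2(\cos^2\theta+\sin\theta)\le\tfrac54q^2 .$$
From $a^2=b^2-q^2$ and $\mathrm{Re}\,b\ge q$ we get $|a|^2m\ge2q|\mathrm{Im}\,b|$ and $|a|^2c\le(\mathrm{Im}\,b)^2$. Hence $|a|^2m^2\ge4q^2c$, and the bracket is at least
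$$11q^2c-\frac38\min\Big(\frac c{m^2},\frac1{2m}\Big).$$
If this were negative, we would have $m^2<\frac3{88q^2}\le\frac3{22}$ and $m<\frac3{176q^2c}$. Then
$$|a|\ge\frac{2q\sqrt c}m>\frac{352}3\Big(\frac{19}{22}\Big)^{3/4}q^3>100q^3,$$
contrary to assumption.

**C. The case $|a|>100q^3$.** We show that $|B|<1$, which excludes a QNM by (10). Let $\xi_0=|a|^{-2/3}$. Then $\xi_0<0.2$, $q^2\xi_0<0.05$ and $q^2/|a|<0.02$.

Let $v_*=\max_{[0,\xi_0]}|v|$. On that interval, (8) gives
$$|\xi(1+\xi)v'|\le v_*\big(q^2\xi+\tfrac13|a|^2\xi^3\big).$$
Hence $v_*\le1+v_*(0.05+\frac19)$. So $v_*<1.2$ and $|\xi(1+\xi)v'|<0.46$.

Put $z_\pm=\frac12e^{-aX}(w\pm w_X/a)$. Since $w_X=\xi^{-3/4}\big[\frac34(1+\xi)v+\xi(1+\xi)v'\big]$, we have $|z_\pm|<1.4\,|a|^{-1/2}$ at $\xi_0$. By (9),
$$\partial_Xz_+=\frac U{2a}(z_++z_-),\qquad \partial_Xz_-=-2az_--\frac U{2a}(z_++z_-),$$
and
$$\frac1{|a|}\int_{\xi\ge\xi_0}|U|\,dX\le2q^2\xi_0+\frac38+\frac{\pi q^2}{|a|}<0.54 .$$
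Since $\mathrm{Re}\,a>0$ and $z_+\to e^{\pi a}C$, Grönwall's inequality gives
$$|B|\le2\sqrt\pi\cdot1.4\,e^{0.54}\,e^{-\pi\,\mathrm{Re}(a+b)}<9\,e^{-\pi\,\mathrm{Re}(a+b)}.$$
Finally $|d|=q^2/|a+b|<0.02$, so $\mathrm{Re}(a+b)\ge2q-|d|>0.98$. Thus $|B|<\frac12$, and Theorem 1 is proved. ∎

## 5 The $Q\to M$ limit

We first locate the couplings at which damped modes meet the line $\mathrm{Re}\,\omega=q$. We then derive the non-extremal quantization condition near such a point and find its double roots.

### 5.1 Critical couplings

*Proof of Theorem 2.* Let $[0,q^+)$, with $q^+\le L$, be the maximal interval on which (12) has a root in $\mathrm{Re}\,a>0$. The root is analytic in $q$ by the implicit function theorem. Suppose that $\mathrm{Re}\,\omega_n\ge q$ on the whole interval.

As $q\to q^+$, the root $a_n$ is bounded by Lemma 2(i). It also stays away from $0$. For $q^+<L$ this follows from Lemma 2(ii). For $q^+=L$, choose $q'$ with $L^2-q'^2=\frac1{16}$. Proposition 4 and Lemma 2(ii) give, uniformly for $q'\le q<L$,
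$$|\mathrm{Im}\,\Phi(a)|\le\pi|\mathrm{Im}\,b|+\big|\mathrm{Im}\,\Psi(a)|_{q'}\big|\le\frac\pi4+o(1)\qquad(a\to0).$$
This is incompatible with (12).

So $a_n$ has a limit point $a_*\ne0$. The corresponding $b_*$ has $\mathrm{Re}\,b_*\ge q^+>0$, which forces $\mathrm{Re}\,a_*>0$. If $q^+<L$, the root continues past $q^+$, contradicting maximality. If $q^+=L$, then $B^2=-1$ at $a_*$. Since $B$ is real for real $a$, this is a QNM with $\mathrm{Im}\,\omega<0$, contradicting Theorem 1(a).

Hence $q_n=\inf\{q:\mathrm{Re}\,\omega_n(q)<q\}$ lies in $(0,L)$. By analyticity, $\mathrm{Re}\,\omega_n-q$ changes sign there. We have $\gamma_n>0$ because $\mathrm{Im}\,a_n<0$. The lower bound on $q_n$ follows from Theorem 1(b), and the statements for large $n$ follow from (13) and (14). ∎

### 5.2 Confluent limit near a crossing

The next argument recovers the Stokes data of the irregular horizon from the monodromy of two merging regular points. This idea comes from the theory of confluence; see for instance [14]. The exponents of (2) at $x=\epsilon$ are $0$ and
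$$\alpha=-s+i\,(k/\epsilon+b+\omega\epsilon).$$

**Proposition 5.** For $(k,q)$ near $(-i\gamma_n,q_n)$, small $\epsilon>0$ and $\alpha\notin\mathbb Z$, the quasinormal frequencies are, with multiplicity, the solutions of
$$G:=H(k,q,\epsilon)\,e^{2\pi k/\epsilon}=1,\qquad H=e^{2\pi\omega\epsilon}\big(H_0+O(\epsilon^2)\big).\tag{15}$$
Here $H$ is continuous, and holomorphic in $(k,q)$. The function $H_0$ is a nonvanishing holomorphic multiple of $J$, continued from $\mathrm{Re}\,\omega>q$.

*Proof.* We start from the solution that is regular at the *inner* horizon. The coefficients $p_0,p_1$ do not depend on $\epsilon$, and $p_1(0)=-2ik$ is close to $-2\gamma_n$. Choose $\delta$ so that $\mathrm{Re}\,p_1\le-\gamma_n$ and $\delta|p_0|\le\gamma_n/2$ on $[-\delta,0]$.

For $0\le\epsilon<\delta/2$ and bounded $\eta$, the equation $\Delta u'+p_1u=\eta$ has exactly one bounded solution on $[-\delta,-\epsilon)$. It is
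$$u(x)=-\int_x^{-\epsilon}\frac{\eta(x')}{\Delta(x')}\exp\Big(\int_x^{x'}\frac{p_1}\Delta\Big)dx',\qquad\|u\|_\infty\le\frac{\|\eta\|_\infty}{\gamma_n}.$$
Taking $u=\phi'$ and $\eta=p_0\phi$ gives a contraction. So (2) has a unique solution $\phi_\epsilon$ with $\phi_\epsilon(-\delta)=1$ and bounded derivative, and it is holomorphic in $(k,q)$.

For small $\epsilon>0$, the second exponent at $x=-\epsilon$ has negative real part. Hence $\phi_\epsilon$ is the Frobenius solution analytic there, and it depends continuously on $\epsilon$. For $\epsilon=0$ it is the recessive solution as $x\uparrow0$. It then has an asymptotic power series, so $\phi_0''$ is bounded.

The difference $\phi_\epsilon-\phi_0$ solves (2) with the source $\epsilon^2\phi_0''$ and vanishes at $-\delta$. The same estimate gives $\|\phi_\epsilon'-\phi_0'\|_\infty=O(\epsilon^2)$.

Continue $\phi_\epsilon$ to $x=\delta$ along the lower and upper half circles, obtaining $\phi^\downarrow$ and $\phi^\uparrow$. Let $J^\downarrow$ and $J^\uparrow$ be their Wronskians at $\delta$ with the outgoing solution. For $|x|\ge\delta$ the equation is analytic in $\epsilon^2$, so both Wronskians are within $O(\epsilon^2)$ of their values at $\epsilon=0$.

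At $\epsilon=0$ the ingoing solution is recessive along $\arg x=\arg k-\frac\pi2$. Up to nonvanishing factors, $J^\downarrow$ is therefore $J$ near $\arg k=-\frac\pi2$, and $J^\uparrow$ is $J$ near $\arg k=\frac{3\pi}2$. At the crossing $J^\downarrow=0$, while $J^\uparrow\ne0$ by Lemma 1(ii). So for nearby parameters $J^\uparrow\neq0$, and $\phi^\downarrow,\phi^\uparrow$ are independent.

Because $\phi_\epsilon$ is analytic at $-\epsilon$, the monodromy $\mathcal M$ around $x=\epsilon$ satisfies $\mathcal M\phi^\uparrow=\phi^\downarrow$. Its eigenvalues are $1$ and $e^{2\pi i\alpha}$. By the Cayley-Hamilton theorem, the nonzero solution $\phi^\downarrow-e^{2\pi i\alpha}\phi^\uparrow$ is invariant under $\mathcal M$. For $\alpha\notin\mathbb Z$ it is therefore the ingoing solution.

The QNM condition is thus $J^\downarrow=e^{2\pi i\alpha}J^\uparrow$. This is (15) with $H=(-1)^{2s}e^{2\pi(b+\omega\epsilon)}J^\downarrow/J^\uparrow$. ∎

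Equation (15) contains both families of modes. For $\mathrm{Re}\,k>0$ it forces $H$ to be exponentially small, which gives the damped mode. Away from the zero of $H$, it gives a ladder of spacing close to $\epsilon$ along $\mathrm{Re}\,k=0$. The double roots arise where the two meet.

### 5.3 Exceptional points

*Proof of Theorem 3.* Put $k_n(q)=\omega_n(q)-q$. By Sec. 3.3 this is a simple zero of $H_0$. The condition $\partial_kG=0$ reads $H+\frac\epsilon{2\pi}\partial_kH=0$. By Rouché's theorem it has exactly one solution near $k_n$, namely
$$k_c(q,\epsilon)=k_n(q)-\frac\epsilon{2\pi}+O(\epsilon^2).$$
This solution is simple and depends continuously on $(q,\epsilon)$. The critical value is
$$G(k_c)=-\frac\epsilon{2\pi}\,\partial_kH\,e^{2\pi k_c/\epsilon}=\exp\Big(\frac{2\pi k_n(q)}\epsilon+\ln\epsilon+\mathcal E(q,\epsilon)\Big),$$
with $\mathcal E$ continuous and bounded. So $k_c$ is a root of $G=1$ of multiplicity exactly two whenever
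$$\Omega_N(q,\epsilon):=\frac{2\pi k_n(q)}\epsilon+\ln\epsilon+\mathcal E(q,\epsilon)+2\pi iN=0 .\tag{16}$$

Choose a small interval $[q_-,q_+]$ with $q_n$ in its interior. We require that $\mathrm{Re}\,k_n$ vanish there only at $q_n$, and that $\frac12\gamma_n<-\mathrm{Im}\,k_n<2\gamma_n$. Consider the rectangle
$$q_-\le q\le q_+,\qquad\frac{\gamma_n}{3N}\le\epsilon\le\frac{3\gamma_n}N .$$
For large $N$, $\mathrm{Re}\,\Omega_N$ is positive on the side $q=q_-$ and negative on the side $q=q_+$. Also, $\mathrm{Im}\,\Omega_N$ is negative on $\epsilon=\gamma_n/3N$ and positive on $\epsilon=3\gamma_n/N$. By the Poincaré-Miranda theorem, $\Omega_N$ has a zero $(q^{(N)},\epsilon_N)$ in the rectangle.

The real and imaginary parts of (16) give
$$\mathrm{Re}\,k_n(q^{(N)})=\frac{\epsilon_N}{2\pi}\big(\ln N+O(1)\big),\qquad-\mathrm{Im}\,k_n(q^{(N)})=\epsilon_N\big(N+O(1)\big).\tag{17}$$
Hence $q^{(N)}\to q_n$ from below and $N\epsilon_N\to\gamma_n$. Moreover $|e^{2\pi i\alpha}|=O(\epsilon_N)$ at $k_c$. So $\alpha\notin\mathbb Z$, and Proposition 5 shows that $k_c$ gives a double quasinormal frequency.

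If $v_n\ne0$, expanding (17) about $q_n$ gives the stated formula for $q^{(N)}$. In that case $\partial_qH=-k_n'\,\partial_kH_0+O(\epsilon)$ does not vanish at $k_c$. Thus $\partial_qG\ne0$, and the two frequencies separate as $(q-q^{(N)})^{1/2}$. ∎

## 6 Conclusion

We expressed the extremal RN quantization condition through a self-adjoint problem and used it to label the damped modes. Each damped mode of the neutral field crosses the line $\mathrm{Re}\,M\omega=qQ$ before $qQ$ reaches $\ell+\frac12$, and from that coupling on no damped mode is left. Critical couplings therefore occur in every multipole, beyond the case $\ell=|s|$ found in [1]. Each of them produces an infinite cascade of exceptional points, which proves for charged fields on RN the mechanism proposed numerically for Kerr in [5]. For the scalar field, every multipole has infinitely many cascades, and their limiting couplings tend to $\ln3/4\pi$.

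Theorem 3 concerns large $N$. It does not locate the first members of a cascade, and so it does not reproduce the two numerical values of [1], which occur at finite $\epsilon$. We have also proved uniqueness and transversality of the crossing only for high scalar overtones.

## Appendix A. Proof of Lemma 2

**(i)** Near $0$ we have $X=\frac23\xi^{3/2}(1-\frac35\xi+\dots)$, and at infinity $X=2\sqrt\xi-\pi+o(1)$. Hence $U=(\nu^2-\frac14)X^{-2}+U_1$, where
$$U_1=O(X^{-4/3}),\qquad U_1-\Big(L^2-\frac{s^2}5+\frac1{20}\Big)\Big(\frac{3X}2\Big)^{-4/3}\in L^1(0,\infty).$$
Put $j_+=\sqrt X\,I_\nu(aX)$ and $j_-=\sqrt X\,K_\nu(aX)$. Then $w=\sqrt{3/2}\;\Gamma(1+\nu)(3/a)^\nu\,\tilde w$, where
$$\tilde w(X)=j_+(X)+\int_0^X\big(j_+(X)j_-(X')-j_-(X)j_+(X')\big)U_1(X')\tilde w(X')\,dX' .$$

Let $\varrho=|aX|/(1+|aX|)$. For $\mathrm{Re}\,a\ge0$ the Bessel functions obey
$$|j_+|\lesssim|a|^{-1/2}\varrho^{1/2+\nu}e^{X\mathrm{Re}\,a},\qquad|j_-|\lesssim|a|^{-1/2}\varrho^{1/2-\nu}(1+|\ln\varrho|)\,e^{-X\mathrm{Re}\,a}.$$
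The ratio of the first bound to the second increases with $X$. The Volterra iteration is therefore dominated by an exponential series in
$$|a|^{-1}\int_0^\infty\varrho\,(1+|\ln\varrho|)\,|U_1|\,dX=O(|a|^{-2/3}).$$
Evaluating the Wronskian with $F$ at infinity gives the formula of Lemma 2(i), with the bracket equal to
$$1+\int_0^\infty j_-U_1\tilde w\,dX=1+\int_0^\infty j_+j_-U_1\,dX+O(|a|^{-4/3}).$$

Since $j_+j_-=O(1/a)$, the integrable part of $U_1$ contributes $O(1/a)$. For $s=0$ the remaining part is evaluated with
$$\int_0^\infty t^{-1/3}I_0(t)K_0(t)\,dt=\frac{\Gamma(\frac13)^2\,\Gamma(\frac16)}{4\sqrt\pi\,\Gamma(\frac23)},$$
and it equals $4\pi c_\ell(2a)^{-2/3}$.

**(ii)** For $X\ge1$ we have $U=(4\beta^2-\frac14)X^{-2}+O(X^{-3})$. Construct $F$ by Volterra iteration from infinity, starting from $\sqrt{2aX/\pi}\,K_{2\beta}(aX)$. The Bessel bounds above hold with order $2\beta>0$ and without the logarithm.

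Since $\varrho/|a|\le X$, the iteration is dominated uniformly in $a$ by an exponential series in $\int_1^\infty O(X^{-2})\,dX$. By dominated convergence, $a^{2\beta-1/2}F$ and its derivative converge as $a\to0$. The limit solves (9) with $a=0$ and is asymptotic to a positive multiple of $X^{1/2-2\beta}$.

At $a=0$ the regular solution is
$$v=\xi^s(1+\xi)^{iq}\,{}_2F_1(h+iq+\beta,\,h+iq-\beta;\,2h;\,-\xi)\simeq\frac{\Gamma(2\beta)}{|\Gamma(h+\beta+iq)|^2}\,\xi^{\beta-1/2}\qquad(\xi\to\infty).$$
So $w$ is asymptotic to a positive multiple of $X^{1/2+2\beta}$. The limiting Wronskian is therefore positive, which proves (ii). All the bounds are locally uniform in the parameters. ∎
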